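# Local smoothing for the Hermite wave equation: the full range with all endpoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension $d$ we determine all $1<p<\infty$ and $s\in\mathbb R$ for which the Hermite wave propagator maps $L^p_s(\mathbb R^d)$ into $L^p([-T,T]\times\mathbb R^d)$. The estimate conjectured by Schippa holds at the critical regularity, with no $\varepsilon$-loss, for every $p>2(d+1)/d$. For $2<p\le 2(d+1)/d$ it holds exactly when $s>0$. The same classification holds for a class of unbounded potentials of at most quadratic growth.

## 1. Introduction

Let $H=-\Delta+V$ on $\mathbb R^d$, the main example being $V=|x|^2$. Put $I_T=[-T,T]\times\mathbb R^d$ and $\|f\|_{L^p_s}=\|\langle D\rangle^sf\|_p$. We study the estimate

$$\|\cos(t\sqrt H)f\|_{L^p(I_T)}\le C\|f\|_{L^p_s},\qquad f\in C_c^\infty(\mathbb R^d).\tag{1}$$

Write

$$a_p=\frac12-\frac1p,\qquad p_c=\frac{2(d+1)}d,\qquad \sigma(p)=\max\Big\{-da_p,\ 0,\ da_p-\frac1p\Big\}.$$

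### Previous results

For $V=|x|^2$, Schippa [11] proved (1) for $s>\sigma(p)$ when $d=1$, $p>2$, and when $d\ge2$, $p\ge 2(d+2)/d$. He showed that $s\ge\sigma(p)$ is necessary for a Klein–Gordon model. He conjectured (1) for all $2<p<\infty$ and $s\ge\sigma(p)$. (Conjecture 1.1 of [11] prints $-1/2$ in place of $-1/p$. The necessary conditions in that paper show this to be a misprint.)

The Euclidean local smoothing conjecture has since been proved in all dimensions. We use the following case.

**Theorem LS** (Guth–Wang–Zhang [2] for $n=2$; OpenAI [8] for all $n$; see [14, Theorem 1.1]). *Let $n\ge2$, $q=2n/(n-1)$ and $\varepsilon>0$. For Schwartz functions $F$,*

$$\|e^{\pm it\sqrt{-\Delta}}F\|_{L^q([1,2]\times\mathbb R^n)}\lesssim_\varepsilon\|F\|_{L^q_\varepsilon(\mathbb R^n)}.$$

By descent from $n=d+1$ and Schippa's reduction, this gives (1) for all $p\ge 2$ and $s>\sigma(p)$. I have not seen that consequence recorded, but I take it as the state of the art.

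It leaves the case $s=\sigma(p)$ open. The sharper form of Theorem LS in [8] still has a logarithmic loss. Descent from the Euclidean endpoint estimates of Heo–Nazarov–Seeger [3] reaches only $d\ge3$, $p>2d/(d-2)$. For related endpoint results on Schrödinger equations, see [6, 10].

### New results

Assume that $V\ge0$ is smooth and unbounded, and that

$$|\partial^\alpha V|\le C_\alpha(1+V)^{1/2}\qquad(|\alpha|\ge1).\tag{2}$$

This includes $|x|^2$, every nonzero nonnegative quadratic form, and $\langle x\rangle^b$ for $0<b\le2$.

**Theorem 1.** *Let $d\ge1$, $1<p<\infty$, $s\in\mathbb R$ and $T>0$. Then (1) holds if and only if*

$$\begin{cases}s\ge d\left(\frac1p-\frac12\right),&1<p\le2,\\[2pt] s>0,&2<p\le p_c,\\[2pt] s\ge d\left(\frac12-\frac1p\right)-\frac1p,&p_c<p<\infty.\end{cases}$$

*If $s\ge\sigma(p)$ and $s>0$, then (1) also holds with the smaller Triebel–Lizorkin norm $\|f\|_{F^s_{p,\infty}}$ on the right.*

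This decides every case of Schippa's conjecture. It is true except when $s=0$ and $2<p\le p_c$, where it is false. The main new point is the endpoint $s=\sigma(p)$ in the whole range $p>p_c$. The necessary conditions are proved for $H$ itself.

We also obtain the critical exponent for Hermite Bochner–Riesz means predicted in [5, 11]. For $d=1$ it is classical [1].

**Theorem 2.** *Let $H=-\Delta+|x|^2$ and $1\le p\le\infty$. Then $\sup_{\lambda\ge1}\|(1-H/\lambda)_+^\alpha\|_{p\to p}<\infty$ for every $\alpha>0$ if and only if $p_c'\le p\le p_c$.*

### Method

The idea of freezing the potential to a Klein–Gordon mass is Schippa's. We implement it by a Duhamel expansion that loses nothing and can be reversed.

The main step is an $\varepsilon$-removal theorem for Klein–Gordon local smoothing. It is uniform in the mass, although the curvature degenerates as the mass tends to $0$ or $\infty$. It uses Tao's sparse covering argument [12] and the link between local smoothing and Fourier extension studied for the Schrödinger equation in [6, 9]. The counterexample at $s=0$ follows the Besicovitch-set method of Fefferman, as used in [6], with a variant of Keich's construction [4].

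Theorem LS enters only through Lemma 6. The necessary conditions and the case $p\le2$ do not depend on it.

### Notation

Fix a radial $\chi\in C_c^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$. Put $\beta_0=\chi-\chi(2\,\cdot)$, $P_1=\chi(D)$, and $P_N=\beta_0(D/N)$ for $N=2,4,\dots$. Let

$$\omega_m(\xi)=(m^2+|\xi|^2)^{1/2},\qquad U_m(t)=e^{it\omega_m(D)}.$$

We have $|\partial^\alpha\omega_m|\lesssim\omega_m^{1-|\alpha|}$ uniformly in $m>0$. The letter $A$ denotes an arbitrarily large exponent.

We use nonstationary phase in the following form. Let $b$ be supported in a fixed ball. Suppose that on its support $|\nabla\Psi|\ge\kappa$, that $|\partial^\alpha\Psi|\lesssim\kappa\ell^{1-|\alpha|}$ for $|\alpha|\ge2$, and that $|\partial^\alpha b|\lesssim\ell^{-|\alpha|}$ for all $\alpha$. Then

$$\Big|\int e^{i\Psi}b\,d\xi\Big|\lesssim_A(\kappa\ell)^{-A}.\tag{3}$$

## 2. Freezing the potential

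By (2), the function $M=(1+V)^{1/2}$ is Lipschitz.

**Lemma 3.** *Fix $1<p<\infty$ and $r,T_0\ge1$. There is $C$ such that for all $x_0\in\mathbb R^d$, $0<T\le T_0$ and $f\in C_c^\infty(B(x_0,r))$, with $m=M(x_0)$,*

$$\|\cos(t\sqrt H)f-\cos(t\omega_m(D))f\|_{L^p(I_T)}\le CT\,\|U_m(t)f\|_{L^p(I_T)}.$$

*Proof.* Write $\omega=\omega_m(D)$ and $U=U_m$. Let

$$W(x)=(V(x)-m^2)\,\chi\Big(\frac{x-x_0}{r+T_0}\Big).$$

On the support of $W$ we have $|M-m|\lesssim1$. Hence $|\partial^\alpha W|\lesssim_\alpha m$ for all $\alpha$, and $|\widehat W(\eta)|\lesssim m\langle\eta\rangle^{-A}$.

Consider the operators

$$Q(\tau)=U(\tau)\omega^{-1}WU(-\tau)=(2\pi)^{-d}\omega^{-1}\int\widehat W(\eta)e^{ix\cdot\eta}e^{i\tau(\omega_m(D+\eta)-\omega_m(D))}\,d\eta.$$

Since $m\ge1$, the mean value theorem gives

$$|\partial_\xi^\alpha(\omega_m(\xi+\eta)-\omega_m(\xi))|\lesssim\langle\eta\rangle^{1+|\alpha|}\langle\xi\rangle^{-|\alpha|}.$$

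By Mikhlin's theorem, the multiplier in the integral has $L^p$ norm $O(\langle\eta\rangle^{C})$ for $|\tau|\le T_0$. Also $\|\omega^{-1}\|_{p\to p}\lesssim m^{-1}$. Thus $\|Q(\tau)\|_{p\to p}\le C_*$ for $|\tau|\le T_0$, uniformly in $x_0$.

By finite propagation speed, $u=\cos(t\sqrt H)f$ solves $u_{tt}+\omega^2u=-Wu$ for $|t|\le T_0$. By evenness it suffices to consider $t\ge0$. Iterating Duhamel's formula gives $u=\cos(t\omega)f+\sum_{n\ge1}u_n$, with convergence in $C([0,T];L^2)$, where

$$u_n(t)=(-1)^n\!\!\int_{0<t_n<\dots<t_1<t}\!\!\frac{\sin((t-t_1)\omega)}{\omega}W\cdots\frac{\sin((t_{n-1}-t_n)\omega)}{\omega}W\cos(t_n\omega)f\;dt_1\cdots dt_n.$$

Expand the sines and the cosine into exponentials, and set $t_0=t$, $t_{n+1}=0$. The integrand becomes a sum over $\epsilon\in\{\pm1\}^{n+1}$, with coefficients of modulus $2^{-n-1}$, of the terms

$$Q(\tau_1)\cdots Q(\tau_n)U(\tau_{n+1})f,\qquad \tau_j=\sum_{i\le j}\epsilon_i(t_{i-1}-t_i).$$

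Here $|\tau_j|\le T$. For fixed $t_1,\dots,t_n$ we have $\tau_{n+1}=\pm t+\text{const}$. Minkowski's inequality therefore gives

$$\|u_n\|_{L^p([0,T]\times\mathbb R^d)}\le\frac{(C_*T)^n}{n!}\|U(t)f\|_{L^p(I_T)}.$$

Sum over $n\ge1$. ∎

## 3. Klein–Gordon kernels

Let $\beta\in C_c^\infty(\mathbb R^d\setminus\{0\})$ be real and radial. For $\mu>0$ put

$$S(t)=S_\mu(t)=e^{it\omega_\mu(D)}\beta(D),\qquad\Lambda=\max(\mu,\mu^{-1}),\qquad J=\min(\mu^2,\mu^{-d}).$$

We write $Sf(t,x)=S(t)f(x)$, and $K_t$ for the convolution kernel of $S(t)$. The operator $\widetilde S$ is defined in the same way with a cutoff $\widetilde\beta$ equal to $1$ on $\operatorname{supp}\beta$. Constants may depend on the cutoffs, but never on $\mu$.

The Hessian $\omega_\mu''$ has the radial eigenvalue $\mu^2/\omega_\mu^3$ and $d-1$ eigenvalues $1/\omega_\mu$. So $\omega_\mu''\gtrsim\Lambda^{-2}$ on any fixed ball, and $\det\omega_\mu''\sim J$ on $\operatorname{supp}\beta$. Note that $\Lambda^{-d-1}\le J\le1$.

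**Lemma 4.** *Let $R\ge\Lambda$ and $1\le p\le\infty$.*

*(a) If $|x|\ge2|t|$, then $|K_t(x)|\lesssim\langle x\rangle^{-A}$.*

*(b) If $|t|\le R$, then $\|S(t)\|_{p\to p}\lesssim(R^d\Lambda^{-1/3})^{|a_p|}$.*

*(c) Let $\mathcal N$ be the norm of $S:L^p\to L^p(I_R)$ restricted to functions supported in $[-3R,3R]^d$. Then the unrestricted norm is $O(\mathcal N+R^{-A})$.*

*Proof.* (a) Since $|\nabla\omega_\mu|\le1$, we can use (3) with $\kappa=|x|/2$ and $\ell=1$.

(b) Let $\Gamma=-t\nabla\omega_\mu(\operatorname{supp}\beta)$. It lies within $O(R/\Lambda)$ of the sphere $|x|=|t|$ if $\mu\le1$, and of the origin if $\mu\ge1$. Its $R\Lambda^{-1/3}$-neighbourhood $\Gamma^*$ therefore has measure $O(R^d\Lambda^{-1/3})$. By Cauchy–Schwarz and Plancherel, $\|K_t\|_{L^1(\Gamma^*)}\lesssim(R^d\Lambda^{-1/3})^{1/2}$.

Outside $\Gamma^*$ we have $\kappa:=\operatorname{dist}(x,\Gamma)\ge R^{2/3}$, so (3) applies with $\ell=\kappa^{-1/2}$. This region contributes $O(1)$ to $\|K_t\|_1$. That proves (b) for $p=1,\infty$. Interpolate with $p=2$.

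(c) Tile $\mathbb R^d$ by cubes of side $2R$. To estimate $Sf$ over one cube, split $f$ into its part on the tripled cube and the rest. By (a), the rest contributes at most $C(|\cdot|^{-A}1_{|\cdot|\ge2R})*|f|$. Sum over the cubes, using translation invariance and bounded overlap. ∎

The next lemma has the exact power of $J$, which will cancel later.

**Lemma 5.** *Let $C_0=16(d+3)$ and $\rho\ge\Lambda$. Let $h$ be a finite complex measure supported in $B(0,\rho)$. For $|t|\ge\rho^{C_0}$ and $1\le r\le\infty$,*

$$\|S(t)h\|_r\lesssim(J|t|^d)^{-a_r}\|\widehat h\|_r.$$

*Proof.* Normalize $\|\widehat h\|_\infty=1$. Bernstein's inequalities give $|\partial^\alpha\widehat h|\lesssim\rho^{|\alpha|}$ and $1\lesssim\rho^d\|\widehat h\|_r$. Put $b=\beta\widehat h$ and $\Phi(\xi)=x\cdot\xi/t+\omega_\mu(\xi)$, so that $S(t)h(x)=(2\pi)^{-d}\int e^{it\Phi}b\,d\xi$.

For $|x|\ge2|t|$, (3) with $\kappa=|x|/2$ and $\ell=1/\rho$ gives $|S(t)h(x)|\lesssim|x|^{-A}$.

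Now let $|x|\le2|t|$. Fix a closed ball $\mathcal B$ containing $\operatorname{supp}\beta$ in its interior. Let $\xi_x$ minimize the strictly convex function $\Phi$ on $\mathcal B$. We claim that

$$|S(t)h(x)|\lesssim(J|t|^d)^{-1/2}|b(\xi_x)|+\rho|t|^{-d/2-1/4}.\tag{4}$$

This is trivial for bounded $|t|$, so let $|t|$ be large. For $\xi\in\mathcal B$ we have $\nabla\Phi(\xi_x)\cdot(\xi-\xi_x)\ge0$. Together with $\Phi''\gtrsim\Lambda^{-2}$, this yields

$$|\nabla\Phi(\xi)|\gtrsim\Lambda^{-2}|\xi-\xi_x|.$$

Put $\gamma=1/(4(d+3))$ and $\delta=|t|^{-1/2+\gamma}$. Then $\Lambda^4\le\rho^4\le|t|^\gamma$ and $\rho\le\delta^{-1}$. Split the integral using $\chi((\xi-\xi_x)/\delta)$.

To the outer part apply (3) with $\ell=\Lambda^{-2}\delta$ and $\kappa\sim|t|\ell$. Since $\kappa\ell\gtrsim|t|^\gamma$, this part is $O(|t|^{-A})$.

The inner part vanishes unless $\xi_x$ is within $2\delta$ of $\operatorname{supp}\beta$. In that case $\xi_x$ is interior to $\mathcal B$, so $\nabla\Phi(\xi_x)=0$. Replace $b$ by $b(\xi_x)$, and replace $\Phi$ by its quadratic Taylor polynomial at $\xi_x$. The error is

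$$O(\rho\delta^{d+1}+|t|\delta^{d+3})=O(\rho|t|^{-d/2-1/4}).$$

By the formula for the Fourier transform of an imaginary Gaussian, what remains is at most

$$C|b(\xi_x)|\,|\det(t\omega_\mu''(\xi_x))|^{-1/2}\|\widehat\chi\|_1.$$

This proves (4).

Where $b(\xi_x)\ne0$ we have $x=-t\nabla\omega_\mu(\xi_x)$. This change of variables is injective, with Jacobian $\sim J|t|^d$. So the first term of (4) has the required $L^r$ norm. The second term and the region $|x|\ge 2|t|$ together contribute at most

$$C\rho^{d+1}|t|^{-1/4}\,|t|^{-da_r}\|\widehat h\|_r.$$

Finally, $\rho^{d+1}|t|^{-1/4}\le\rho^{-d-1}\le J\le J^{-a_r}$. ∎

## 4. Removing the $\varepsilon$ uniformly in the mass

For $2<q<\infty$, let $\mathrm{KG}(q)$ be the following statement: for every cutoff $\beta$ and every $\varepsilon>0$,

$$\|S_\mu f\|_{L^q(I_R)}\lesssim_\varepsilon R^{da_q+\varepsilon}\|f\|_q\qquad\text{for all }\mu>0,\ R\ge\Lambda.$$

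**Lemma 6.** *$\mathrm{KG}(p_c)$ holds.*

*Proof.* Let $q=p_c$, so that $da_q=1/q$. Put $\lambda=1+\mu\le2R$. Let $F$ be a Schwartz function on $\mathbb R^{d+1}$ with spectrum in $\{|\zeta|\sim\lambda\}$.

For $|t|\le1/\lambda$ we have $\|e^{it|D|}F\|_q\lesssim\|F\|_q$. On each dyadic range $|t|\sim\tau\ge1/\lambda$, rescale Theorem LS with $n=d+1$. Summing gives

$$\|e^{it|D|}F\|_{L^q([-R,R]\times\mathbb R^{d+1})}\lesssim R^{1/q}(\lambda R)^\varepsilon\|F\|_q.$$

Apply this to $F_\delta(x,y)=\beta(D)f(x)\,e^{i\mu y}\theta(\delta y)$, where $f$ is Schwartz and $0\ne\widehat\theta\in C_c^\infty(\mathbb R)$. By dominated convergence on the Fourier side,

$$e^{-i\mu y/\delta}(e^{it|D|}F_\delta)(x,y/\delta)\longrightarrow Sf(t,x)\theta(y)\qquad(\delta\to0).$$

Rescale $y$ and apply Fatou's lemma. ∎

**Proposition 7.** *Assume $\mathrm{KG}(q)$ and let $q<p<\infty$. There is $c>0$ such that*

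$$\|S_\mu f\|_{L^p(I_R)}\lesssim\Lambda^{-c}R^{da_p}\|f\|_p\qquad\text{for all }\mu>0,\ R\ge\Lambda.$$

*Proof.* Throughout, $Z$ denotes a $1$-separated subset of $\mathbb R^{1+d}$.

**Step 1: discretization.** Let $G=e^{-it\mu}Sf$. Since $0\le\omega_\mu-\mu\le|\xi|$, each space-time derivative of $G$ has the form $e^{-it\mu}S(b(D)f)$, with $b$ bounded in $C_c^\infty$ uniformly in $\mu$. Sobolev embedding on the balls $B(z,1/2)$, $z\in Z$, and $\mathrm{KG}(q)$ give

$$\|Sf\|_{\ell^q(Z)}\lesssim R^{da_q+\varepsilon}\|f\|_q\qquad(Z\subset I_R,\ R\ge\Lambda).\tag{5}$$

**Step 2: a local extension estimate.** Let $\rho\ge\Lambda$, let $h$ be supported in $B(0,\rho)$, and put $\tau=\rho^{C_0}$. Write $S(t)h=\widetilde S(t+\tau)S(-\tau)h$. Apply (5) at scale $2\tau$ and then Lemma 5. The factors $\tau^{\pm da_q}$ cancel, and after renaming $\varepsilon$ we get

$$\|Sh\|_{\ell^q(Z)}\lesssim\rho^\varepsilon J^{-a_q}\|\widehat h\|_q\qquad(Z\subset I_\rho).\tag{6}$$

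**Step 3: sparse families.** Put $C_1=C_0+4$ and let $\rho\ge\max(2,\Lambda)$. Let $z_j=(t_j,x_j)\in I_R$ be at most $\rho$ points with mutual distances at least $\rho^{C_1}$. We claim that

$$\|Sf\|_{\ell^q(Z)}\lesssim\rho^\varepsilon R^{da_q}\|f\|_q\qquad\text{if }Z\subset I_R\cap\bigcup_jB(z_j,\rho).\tag{7}$$

For $R\le\rho^{C_1}$ this follows from (5). So assume $R>\rho^{C_1}$. Let $\psi=\chi(\cdot/(4\rho))$ and

$$\mathcal T_jf(x)=\psi(x)\,S(t_j)f(x_j+x).$$

For $|z|\le\rho$, Lemma 4(a) and Hölder's inequality give

$$Sf(z_j+z)=\widetilde S(\mathcal T_jf)(z)+O(\rho^{-A}\|S(t_j)f\|_q).$$

The errors are acceptable, by Lemma 4(b) and $\#Z\lesssim\rho^{d+2}$. We apply (6) to $\widetilde S$ at scale $8\rho$. Then (7) follows once we show

$$\Big(\sum_j\|\widehat{\mathcal T_jf}\|_q^q\Big)^{1/q}\lesssim(JR^d)^{a_q}\|f\|_q,\tag{8}$$

because the powers of $J$ in (6) and (8) cancel. By Riesz–Thorin it suffices to prove (8) with the exponents $\infty$ and $2$.

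*Exponent $\infty$.* Let $h_\xi(x)=e^{ix\cdot\xi}\psi(x)$, so that $\|\widehat{h_\xi}\|_1\lesssim1$. By duality,

$$|\widehat{\mathcal T_jf}(\xi)|\le\|f\|_\infty\|S(-t_j)h_\xi\|_1.$$

If $|t_j|\ge(8\rho)^{C_0}$, Lemma 5 with $r=1$ bounds the last norm by $C(JR^d)^{1/2}$. Otherwise Lemma 4(b) bounds it by $C\rho^{dC_0/2+d}$. This is again $O((JR^d)^{1/2})$, since $JR^d\ge\rho^{dC_1-d-1}\ge\rho^{dC_0+2d}$.

*Exponent $2$.* Clearly $\|\mathcal T_j\|_{2\to2}\lesssim1$. The kernel of $\mathcal T_j\mathcal T_k^*$ is

$$\psi(x)K'_{t_j-t_k}(x_j-x_k+x-y)\psi(y),$$

where $K'$ is defined with the cutoff $\beta^2$. Lemma 4(a), together with Lemma 5 for a point mass and $r=\infty$, gives

$$|K'_t(x)|\lesssim J^{-1/2}|(t,x)|^{-d/2}\qquad\text{if }|(t,x)|\ge3\rho^{C_0}.$$

Hence, for $j\ne k$,

$$\|\mathcal T_j\mathcal T_k^*\|_{2\to2}\lesssim\rho^dJ^{-1/2}\rho^{-dC_1/2}\le\rho^{-1}.$$

There are at most $\rho$ indices, so Schur's test gives $\sum_j\|\mathcal T_jf\|_2^2\lesssim\|f\|_2^2$. With Plancherel's theorem this proves (8), and hence (7).

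**Step 4: arbitrary finite sets.** Let $Z\subset I_R$ be finite and put $L=\max(2,\Lambda,\#Z)$. We claim that for every $\eta>0$,

$$\|Sf\|_{\ell^q(Z)}\lesssim_\eta L^\eta R^{da_q}\|f\|_q.\tag{9}$$

We use the covering argument of [12]. Fix an integer $n_0>2/\eta$. Put $r_0=L$ and $r_{k+1}=2(3r_k)^{C_1}$. Place $z\in Z$ in $Z_k$ if $k\in\{0,\dots,n_0-1\}$ is the least index with

$$\#(Z\cap B(z,r_{k+1}))\le L^{(k+1)/n_0}.$$

Such an index exists because $\#Z\le L$. For $z\in Z_k$ we also have $\#(Z\cap B(z,r_k))\ge L^{k/n_0}$. This follows from minimality when $k\ge1$ and is trivial when $k=0$.

Let $Y_k$ be a maximal $3r_k$-separated subset of $Z_k$, and fix $y\in Y_k$. The balls $B(y',r_k)$ with $y'\in Y_k\cap B(y,r_{k+1}/2)$ are disjoint and lie in $B(y,r_{k+1})$. So there are at most $L^{1/n_0}$ such $y'$. By greedy colouring, $Y_k$ splits into at most $L^{1/n_0}$ sets, each $(3r_k)^{C_1}$-separated.

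The balls $B(y,3r_k)$, $y\in Y_k$, cover $Z_k$. Apply (7) to each colour class with $\rho=3r_k\le L^{C(n_0)}$. The total loss is $n_0L^{1/n_0+C(n_0)\varepsilon}$. For small $\varepsilon$ this gives (9).

**Step 5: conclusion.** Let $f$ be supported in $[-3R,3R]^d$. Hölder's inequality gives $R^{da_q}\|f\|_q\lesssim R^{da_p}\|f\|_p$.

For $w\in[0,1]^{d+1}$, let $b_1\ge b_2\ge\cdots$ be the decreasing rearrangement of $|Sf|$ on $(w+\mathbb Z^{d+1})\cap I_R$. By (9), applied to sets of $n$ points,

$$b_n\lesssim n^{-1/q+\eta}\Lambda^\eta R^{da_p}\|f\|_p.$$

For small $\eta$ we have $(1/q-\eta)p>1$. Sum the $p$-th powers, integrate in $w$, and remove the support condition by Lemma 4(c). We obtain

$$\|S\|_{L^p\to L^p(I_R)}\lesssim_\eta\Lambda^\eta R^{da_p}\qquad\text{for all }p>q,\ \eta>0.$$

Use this at an exponent $p_1\in(q,p)$, and interpolate with the $L^\infty$ bound $\Lambda^{-1/6}R^{d/2}$ from Lemma 4(b). For small $\eta$ the resulting power of $\Lambda$ is negative. ∎

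## 5. Sufficiency in Theorem 1

**Proposition 8.** *Let $1<p<\infty$, $s\ge\sigma(p)$ and $s>0$. Uniformly in $m\ge1$,*

$$\|U_m(t)f\|_{L^p(I_T)}\lesssim_T\|f\|_{B^s_{p,\infty}}:=\sup_NN^s\|P_Nf\|_p.$$

*Proof.* We may assume $T\ge1$. If $N^2\le m$, the function $e^{it(\omega_m(N\xi)-m)}$ has uniformly bounded derivatives on $|\xi|\le4$ for $|t|\le T$. Thus $\|U_m(t)P_Nf\|_p\lesssim\|P_Nf\|_p$, and these terms sum because $s>0$.

If $N^2>m$, put $\mu=m/N$ and $R=NT$. Then $\Lambda=\max(m/N,N/m)\le R$. Take $\beta=1$ on $\operatorname{supp}\beta_0$. By scaling,

$$\|U_m(t)\beta(D/N)\|_{L^p\to L^p(I_T)}=N^{-1/p}\|S_\mu\|_{L^p\to L^p(I_R)}.\tag{10}$$

For $p>p_c$, Lemma 6 and Proposition 7 bound this by

$$CN^{\sigma(p)}\min(N/m,m/N)^c.$$

For $p<2$, Lemma 4(b) gives the same bound. Since $\sum_N\min(N/m,m/N)^c\lesssim1$, the dyadic pieces sum even at $s=\sigma(p)$.

For $2\le p\le p_c$, interpolation between Lemma 6 and Plancherel's theorem bounds (10) by $C_\varepsilon N^\varepsilon$. Take $\varepsilon<s$. ∎

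For $s>d/2$ the same conclusion follows from Lemma 4(b), without Section 4.

Now let $s\ge\sigma(p)$ and $s>0$. Choose $\varphi\in C_c^\infty$ whose translates $\varphi_k=\varphi(\cdot-k)$, $k\in\mathbb Z^d$, sum to $1$. By finite propagation speed, the supports of the functions $\cos(t\sqrt H)(\varphi_kf)$ have bounded overlap in $I_T$. Lemma 3 with $x_0=k$ and Proposition 8 give

$$\|\cos(t\sqrt H)f\|^p_{L^p(I_T)}\lesssim\sum_k\|\varphi_kf\|^p_{B^s_{p,\infty}}\lesssim\sum_k\|\varphi_kf\|^p_{F^s_{p,\infty}}\lesssim\|f\|^p_{F^s_{p,\infty}}.$$

The last inequality is the localization principle $\|f\|^p_{F^s_{p,r}}\sim\sum_k\|\varphi_kf\|^p_{F^s_{p,r}}$ of [13, Theorem 2.4.7]. Since $L^p_s=F^s_{p,2}\subset F^s_{p,\infty}$, we obtain (1).

The only remaining case, $p=2$ and $s=0$, follows from the spectral theorem.

## 6. Necessity in Theorem 1

In this section $S=S_1$. The cutoff $\beta$ equals $1$ on $\{1/2\le|\xi|\le2\}$ and is supported in $\{1/4\le|\xi|\le5/2\}$.

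**Lemma 9.** *If (1) holds for some $T>0$, then for all large $R$,*

$$\|S\|_{L^p\to L^p(I_R)}\lesssim R^{s+1/p}.\tag{11}$$

*Proof.* We may decrease $T$, so assume $T\le1/3$. Since $M$ is continuous and unbounded, every large $m$ equals $M(x_0)$ for some $x_0$. Let $g\in L^p$ be supported in $x_0+[-1,1]^d$, and put

$$F=\beta(D/m)g,\qquad f=\chi\Big(\frac{x-x_0}{2\sqrt d}\Big)F.$$

The kernel of $\beta(D/m)$ decays rapidly, so $\|F-f\|_{L^p_k}\lesssim m^{-A}\|g\|_p$ for every $k$. Using Proposition 8 with regularity $d$ for the second bound, we get

$$\|f\|_{L^p_s}\lesssim m^s\|g\|_p,\qquad\|U_m(t)(F-f)\|_{L^p(I_1)}\lesssim m^{-A}\|g\|_p.\tag{12}$$

Write $\omega=\omega_m$ and $h=\operatorname{sgn}(t)/m$. We use the identity

$$e^{it\omega}=\frac{e^{ih\omega}\cos(t\omega)-\cos((t-h)\omega)}{i\sin(h\omega)}.$$

On the spectrum of $F$ we have $|h|\omega=\omega_1(\xi/m)\in[1,3]$. There $e^{ih\omega}/\sin(h\omega)$ and $1/\sin(h\omega)$ agree with fixed $C_c^\infty$ functions of $\xi/m$. Also $|t-h|\le T$ when $|t|\le T$ and $m\ge1/T$. Therefore

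$$X:=\|U_m(t)F\|_{L^p(I_T)}\le C'\|\cos(t\omega_m(D))F\|_{L^p(I_T)},$$

with $C'$ independent of $T$ and $m$.

Lemma 3, (1) and (12) now give $X\le C'CT\,X+O(m^s\|g\|_p)$. Fix $T$ with $C'CT\le1/2$. As $X$ is finite, $X\lesssim m^s\|g\|_p$.

Translate, rescale by $m$, and put $R=mT$. This gives (11) for functions supported in $[-m,m]^d\supset[-3R,3R]^d$. Lemma 4(c) completes the proof. ∎

Let $\phi=\chi(8\,\cdot)$. By Lemma 5, $\|S(t)\phi\|_r\lesssim|t|^{-da_r}$ for $|t|\ge1$. Also $\|S(t)\phi\|_2$ is a positive constant. We test (11) on three examples.

**Spreading.** Hölder's inequality gives $1\lesssim\|S(t)\phi\|_p\|S(t)\phi\|_{p'}$. So $\|S(t)\phi\|_p\gtrsim|t|^{-da_p}$ for $|t|\ge1$, and (11) forces $s\ge-da_p$.

**Focusing.** For $f=S(-R/2)\phi$ we have $\|f\|_p\lesssim R^{-da_p}$. The $L^p$ norm of $Sf$ on $\{|t-R/2|\le1\}$ is a positive constant. So (11) forces $s\ge da_p-1/p$.

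**A Besicovitch example.** It remains to show that $s>0$ when $p>2$. Let $k$ be a large integer, and put $t_i=1-i/(2k)$ for $1\le i\le k$. For $\nu\in\{0,1\}^k$ define the line

$$y_\nu(\tau)=\frac\tau2+\frac14\sum_{i=1}^k\nu_i2^{-i}(\tau-t_i).$$

Its slope lies in $[1/2,3/4]$. If $\nu$ and $\nu'$ first differ at the index $i$, then

$$|y_\nu(0)-y_{\nu'}(0)|\ge\frac14\Big(2^{-i}t_i-\sum_{l>i}2^{-l}t_l\Big)\ge2^{-k-3}.$$

For $\tau\in[t_j,t_j+1/(2k)]$, the terms with $i\ge j$ contribute $O(2^{-j}/k)$ to $y_\nu(\tau)$. The other terms take at most $2^j$ values. So the $2^{-k}$-neighbourhood of $\{y_\nu(\tau)\}_\nu$ has length $O(k^{-1}+2^{j-k})$. The integral of this length over $1/2\le\tau\le1$ is $O(1/k)$.

Put $R=2^{4k}$ and $w=2^{-k-3}R$. Choose $\xi_\nu$ with $-\nabla\omega_1(\xi_\nu)=y_\nu'e_1$. Then $1/2\le|\xi_\nu|\le2$, so $\beta(\xi_\nu)=1$. The functions

$$\phi_\nu(x)=e^{ix\cdot\xi_\nu}\phi\Big(\frac{x-Ry_\nu(0)e_1}w\Big)$$

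have disjoint supports. Taylor expansion of $\omega_1$ and $\beta$ at $\xi_\nu$ in the Fourier integral gives, for $|t|\le R$,

$$|S(t)\phi_\nu(x)|=\phi\Big(\frac{x-Ry_\nu(t/R)e_1}w\Big)+O(Rw^{-2}+w^{-1}).$$

The error tends to $0$ as $k\to\infty$. So $|S\phi_\nu|\ge1/2$ on the tube

$$\{(t,x):R/2\le t\le R,\ |x-Ry_\nu(t/R)e_1|\le w/8\}.$$

Let $E$ be the union of these tubes, and put $\Sigma=2^kRw^d$. The length estimate above gives $|E|\lesssim R^2w^{d-1}/k\sim\Sigma/k$.

Averaging over signs, we find $f=\sum_\nu\pm\phi_\nu$ with $\|Sf\|^2_{L^2(E)}\gtrsim\Sigma$. By disjointness, $\|f\|_p^p\sim\Sigma/R$. Hölder's inequality now gives

$$\|Sf\|_{L^p(I_R)}\gtrsim|E|^{-a_p}\Sigma^{1/2}\gtrsim k^{a_p}R^{1/p}\|f\|_p.$$

Since $a_p>0$, this contradicts (11) if $s\le0$. Theorem 1 is proved. ∎

## 7. Proof of Theorem 2

Lee and Ryu [5, Proposition 4.2] showed that for $2<p\le\infty$, uniform boundedness requires $\alpha\ge\frac13(da_p-\frac1p)$. With duality, this gives the "only if" part. For the converse it suffices, by duality and interpolation, to treat $q=p_c$.

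Apply Lemma 6 with $\mu=r\ge1$ and $R=2r^2$, and substitute $t=2rv$. We have $2r(\omega_r-r)=|\xi|^2+O(r^{-2})$ in $C^\infty$ on compact sets. Hence

$$\|e^{iv\Delta}\beta(D)g\|_{L^q(I_r)}\lesssim r^{1/q+\varepsilon}\|g\|_q.\tag{13}$$

Let $g=e^{-H/\lambda}f$. By Mehler's formula, the kernel $k_\lambda$ of $e^{-H/\lambda}$ satisfies

$$|k_\lambda(x,y)|+\lambda^{-1/2}|\nabla_xk_\lambda(x,y)|\lesssim\lambda^{d/2}e^{-c\lambda|x-y|^2}e^{-c|x|^2/\lambda}.$$

Thus $\|g\|_q+\lambda^{-1/2}\|\nabla g\|_q\lesssim\|f\|_q$. By Hölder's inequality, also $\|g\|_{q'}\lesssim\lambda^{1/q}\|f\|_q$.

Let $\tau\ge1/\lambda$. On frequencies below $\tau^{-1/2}$, the operators $e^{iv\Delta}$ with $|v|\le\tau$ are uniformly bounded on $L^q$. For dyadic $N\gtrsim\tau^{-1/2}$, rescale (13) and use $\|\beta_0(D/N)g\|_q\lesssim\min(1,\sqrt\lambda/N)\|f\|_q$. Summing gives

$$\|e^{iv\Delta}g\|_{L^q(I_\tau)}\lesssim\tau^{1/q}(\lambda\tau)^\varepsilon\|f\|_q.\tag{14}$$

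The lens transform [7] states that, for $|t|<\pi/4$ and $v=\frac12\tan2t$,

$$|e^{-itH}g(x)|=(\cos2t)^{-d/2}\,|e^{iv\Delta}g(x/\cos2t)|.$$

Since $dq/2=d+1$, it follows that

$$\|e^{-itH}g\|_q^q\,dt=(1+4v^2)^{-1/2}\|e^{iv\Delta}g\|_q^q\,dv.$$

For $\tau\le\pi/8$, (14) therefore transfers directly to $e^{-itH}$. To cover all of $|t|<\pi/4$, use (14) on $|v|\le1$ and on the dyadic ranges up to $|v|=\lambda$. For $|v|>\lambda$, use the dispersive estimate

$$\|e^{iv\Delta}g\|_q^q\lesssim|v|^{-1}\|g\|_{q'}^q\lesssim\lambda|v|^{-1}\|f\|_q^q.$$

This gives $\|e^{-itH}g\|_{L^q(I_{\pi/4})}\lesssim\lambda^\varepsilon\|f\|_q$. The function $t\mapsto\|e^{-itH}g\|_q$ has period $\pi/2$. Hence (14) holds with $e^{-itH}$ in place of $e^{iv\Delta}$, for every $\tau\ge1/\lambda$. By Hölder's inequality,

$$\int_{|r|\le2^j}\|e^{irH/\lambda}g\|_q\,dr\lesssim2^{j(1+\varepsilon)}\|f\|_q\qquad(j\ge0).$$

Finally, let $G(x)=(1-x)_+^\alpha e^x\zeta(x)$, where $\zeta\in C_c^\infty(\mathbb R)$ equals $1$ on $[0,1]$. Then $|\widehat G(r)|\lesssim\langle r\rangle^{-1-\alpha}$ and

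$$(1-H/\lambda)_+^\alpha f=\frac1{2\pi}\int\widehat G(r)e^{irH/\lambda}g\,dr.$$

Choose $\varepsilon<\alpha$ and sum over the dyadic ranges of $r$. ∎

## References

1. R. Askey and S. Wainger, *Mean convergence of expansions in Laguerre and Hermite series*, Amer. J. Math. 87 (1965).
2. L. Guth, H. Wang and R. Zhang, *A sharp square function estimate for the cone in $\mathbb R^3$*, Ann. of Math. 192 (2020), 551–581.
3. Y. Heo, F. Nazarov and A. Seeger, *Radial Fourier multipliers in high dimensions*, Acta Math. 206 (2011).
4. U. Keich, *On $L^p$ bounds for Kakeya maximal functions and the Minkowski dimension in $\mathbb R^2$*, Bull. London Math. Soc. 31 (1999).
5. S. Lee and J. Ryu, *Bochner–Riesz means for the Hermite and special Hermite expansions*, Adv. Math. (2022); arXiv:2104.09826.
6. S. Lee, K. M. Rogers and A. Seeger, *On space-time estimates for the Schrödinger operator*, J. Math. Pures Appl. (2013); arXiv:1108.1518.
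7. U. Niederer, *The maximal kinematical invariance group of the harmonic oscillator*, Helv. Phys. Acta 46 (1973).
8. OpenAI, manuscript proving the Euclidean local smoothing conjecture in all dimensions, October 25, 2026, Theorems 1.1 and 1.2 (quoted here from [14]).
9. K. M. Rogers, *A local smoothing estimate for the Schrödinger equation*, Adv. Math. 219 (2008).
10. K. M. Rogers and A. Seeger, *Endpoint maximal and smoothing estimates for Schrödinger equations*, J. Reine Angew. Math. (2010); arXiv:0810.4651.
11. R. Schippa, *Local smoothing for the Hermite wave equation*, arXiv:2403.19108.
12. T. Tao, *The Bochner–Riesz conjecture implies the restriction conjecture*, Duke Math. J. 96 (1999), 363–375.
13. H. Triebel, *Theory of Function Spaces II*, Birkhäuser, 1992.
14. X. Wang, *OpenAI's proof of the local smoothing conjecture: A harmonic analytic perspective*, arXiv:2611.30274.
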